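\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{Harmonic functions vanishing on the Clifford cone and integer zeros of Krawtchouk polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z$ be the harmonic cone $x_1^2+x_2^2=x_3^2+x_4^2$ in $\mathbb{R}^4$. Which harmonic functions vanish on $Z$? In degree $N$ this is the long-standing problem of finding the pairs $(k,x)$ for which the coefficient of $z^k$ in $(1-z)^x(1+z)^{N-x}$ is zero, that is, the integer zeros of the binary Krawtchouk polynomials. We prove that for all large $N$ there are no such pairs unless $k$ or $x$ lies within $\sqrt N$ of $0$, $N/2$ or $N$. For a set of $N$ of density one we find all the zeros, and hence all the harmonic polynomials of degree $N$ vanishing on $Z$. The proof shows that a coefficient next to an unexpected zero would be larger than the product of its possible prime factors.
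\end{abstract}

\section{Introduction}

\subsection{Background}

For a cone $Z\subset\mathbb{R}^n$ let $\HH_N(Z)$ be the space of homogeneous harmonic polynomials of degree $N$ which vanish on $Z$. A harmonic function in a ball about the origin vanishes on $Z$ exactly when its homogeneous parts lie in these spaces. Little is known about them even when $Z$ is the zero set of a harmonic quadratic form. The problem appears in the work of Agranovsky and Krasnov \cite{AK} and of Logunov and Malinnikova \cite{LM}. It is a spherical counterpart of a problem of Bourgain and Rudnick on toral eigenfunctions \cite{BR}.

For a generic harmonic quadric the answer was found by Greilhuber \cite{Gr}. For a specific one the problem is arithmetic. Mangoubi and Weller Weiser \cite{MW} studied the circular cone in $\mathbb{R}^3$ by a dyadic method, which was developed further in \cite{KM}. Recently Deng \cite{De} proved the related conjecture of Stieltjes on the irreducibility of Legendre polynomials. Nguyen-Dang \cite{ND} extended Deng's method to families of Jacobi polynomials with fixed or equal parameters, and obtained new restrictions for the circular cone.

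We study the cone over the Clifford torus,
\[
Z=\{x_1^2+x_2^2=x_3^2+x_4^2\}\subset\mathbb{R}^4 .
\]
Here the arithmetic problem has a history of its own. It asks for the integer zeros of the binary Krawtchouk polynomials or, equivalently, for the Wigner $d$-functions which vanish at $\pi/2$. These zeros govern the invertibility of Radon transforms on the discrete cube \cite{DG}. They also occur in coding theory and graph reconstruction \cite{KL}, and in the study of entanglement \cite{HKL}.

Several infinite families of zeros are known, as well as sporadic ones \cite{CS,HS,KL,SW}. The finiteness theorems in \cite{KL,SW} fix $k$ or $N-2x$ and study the integer points of the resulting curve. When all the parameters grow together there is no fixed curve to study. We know of no earlier result which excludes zeros, for all large $N$, from any open part of the range where the polynomials oscillate.

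\subsection{Results and Methods}

\subsubsection{Main Results}

For integers $x,y\ge0$ with $x+y=N$ write
\[
(1-z)^x(1+z)^y=\sum_{k=0}^N K_k(x,y)z^k .
\]
A \emph{zero of degree $N$} is a pair $(k,x)\in\{0,\dots,N\}^2$ with $K_k(x,N-x)=0$. The zeros of degree $N$ index a basis of $\HH_N(Z)$ (see \S\ref{sec:equiv}). We shall use the classical identities \cite[Ch.~5]{MS}
\begin{equation}\label{eq:classical}
\binom Nx K_k(x,y)=\binom Nk K_x(k,N-k),\qquad
\sum_{k=0}^N\frac{K_k(x,y)^2}{\binom Nk}=\frac{2^N}{\binom Nx}.
\end{equation}
Replacing $k$ by $N-k$, or $x$ by $N-x$, changes at most the sign of $K_k$. So the set of zeros has the eight symmetries of the square.

\begin{thm}\label{thm:main}
There is an effective constant $N_0$ with the following property. If $(k,x)$ is a zero of degree $N\ge N_0$, then $k$ or $x$ is at distance less than $\sqrt N$ from $\{0,N/2,N\}$.
\end{thm}

The zeros on the line $x=N/2$ are those with odd $k$. For $N=8m+1$, $m\ge1$, there is the zero $(2m,4m-1)$. We call these zeros and their images under the symmetries \emph{standard}. For $N\ge2$ their number is
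\[
D_N=\begin{cases}
N & N\equiv0\pmod 4,\\
N-1 & N\equiv 2\pmod 4,\\
8 & N\equiv1\pmod 8,\\
0 & N\equiv3,5,7\pmod 8.
\end{cases}
\]

\begin{thm}\label{thm:aa}
For all $N$ outside a set of density zero, every zero of degree $N$ is standard. For these $N$ we have $\dim\HH_N(Z)=D_N$.
\end{thm}

The eigenvalues of summation over Hamming spheres of radius $k$ in $\mathbb{F}_2^N$ are the numbers $K_k(x,N-x)$. Hence for almost all $N\equiv3,5,7\pmod8$ all these Radon transforms are invertible.

An exceptional set is needed in Theorem \ref{thm:aa}, since $K_2(x,y)=0$ when $(y-x)^2=N$. We do not obtain the complete list of zeros for every $N$. Nor do our results decide the finite dimensionality question of \cite{MW} in $\mathbb{R}^3$.

\subsubsection{Method}

Suppose that $K_k=0$ and consider the integer $g=K_{k+1}$. In the first step we bound $|g|$ from below. In the second step we use a second solution of the three-term recurrence to find which primes can divide $g$. This comparison of real and $p$-adic sizes is the idea used in \cite{De,ND}. The conversion of a sum over primes into an integral is familiar from Chebyshev's method and from irrationality proofs.

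The difficulty is that the two bounds agree on the line $x=N/2$, where zeros do exist. One has to show that they become incompatible as soon as one leaves this line, although the upper bound involves the unknown zeros of smaller degree. We do this in \S\ref{sec:bulk}, by matching the primes gained on leaving the line against the primes lost. Close to the lines of Theorem \ref{thm:main} the prime number theorem is too weak, and we replace it by a count of lattice points in a thin triangle.

\subsubsection{Secondary Results}

A short dyadic argument, in the spirit of \cite{MW}, turns Theorem \ref{thm:main} into an estimate valid in every degree.

\begin{thm}\label{thm:count}
For all $N\ge2$ we have $\dim\HH_N(Z)=D_N+O(\sqrt N\log N)$.
\end{thm}

\section{Step 1: The size of the next coefficient}

\paragraph{Notation.}
A zero with $k=N/2$ or $x=N/2$ is standard. By symmetry we may therefore assume, until the end of \S\ref{sec:aa}, that $(k,x)$ is a zero with $1\le k\le x<y$ and that $N$ is large. We write $K_j=K_j(x,y)$ and
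\[
k'=N-k,\qquad t=y-x,\qquad R=\min(k,t),\qquad g=K_{k+1},
\]
\[
E=\tfrac12\left(N\log N-k\log k-k'\log k'\right)=\tfrac12\log\tbinom Nk+O(\log N).
\]
Theorem \ref{thm:main} will follow once we show that $R<\sqrt N$.

The polynomial $f=\sum K_jz^j$ satisfies
\begin{equation}\label{eq:ode}
(1-z^2)f'=(t-Nz)f,
\end{equation}
or equivalently
\begin{equation}\label{eq:rec}
(j+1)K_{j+1}=tK_j-(N-j+1)K_{j-1}.
\end{equation}

\begin{prop}\label{prop:size}
We have $t\le2\sqrt{kN}$ and $\log|g|\ge E+\dfrac{t^2}{4N}-O(\log N)$.
\end{prop}

\begin{proof}
Put $u_j=2^{-N/2}\binom Nx^{1/2}\binom Nj^{-1/2}K_j$ and $a_j=\sqrt{j(N-j+1)}$. Then
\[
\sum u_j^2=1,\qquad u_{N-j}^2=u_j^2,\qquad a_{j+1}u_{j+1}+a_ju_{j-1}=tu_j .
\]
Since $u_k=0$, the number $t$ is an eigenvalue of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $a_1,\dots,a_{k-1}$. So $t\le2a_k\le2\sqrt{kN}$.

We use a discrete Sonin function. Let $b_j=a_j^2-t^2/4$ and
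\[
S_j=\left(a_{j+1}u_{j+1}-\tfrac t2u_j\right)^2+b_{j+1}u_j^2,\qquad S_{-1}=0 .
\]
The recurrence gives $S_j-S_{j-1}=(b_{j+1}-b_j)u_j^2=(N-2j)u_j^2$. Hence $u_j^2\le S_k$ for $j\le k$.

Next, $b_{k+1}\ge N-2k\ge1$. For $k<j\le N/2$ we have $u_j^2\le S_j/b_{j+1}$, and the same identity gives $S_j/b_{j+1}\le S_{j-1}/b_j$. So again $u_j^2\le S_k$. It follows that
\[
1\le(N+1)S_k\le(N+1)N^2u_{k+1}^2 .
\]
It remains to use $\binom N{k+1}\ge\binom Nk$ and $\binom Nx\le2^Ne^{-t^2/2N}$.
\end{proof}

\section{Step 2: The prime factors of the next coefficient}

\paragraph{Notation.}
For real $s>0$ we put
\[
X=\lfloor x/s\rfloor,\quad Y=\lfloor y/s\rfloor,\quad U=\lfloor k/s\rfloor,\quad V=\lfloor k'/s\rfloor .
\]
Thus $U\le X\le Y\le V$. With braces denoting fractional parts, let
\begin{equation}\label{eq:e}
e(s)=U+V-X-Y=\big\lfloor\{x/s\}+\{y/s\}-\{k/s\}\big\rfloor\in\{-1,0,1\}.
\end{equation}
When a prime $p$ is under discussion we take $s=p$. The $p$-adic valuation is $v_p$, and $d_k=\operatorname{lcm}(1,\dots,k)$.

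\begin{prop}\label{prop:primes}
The integer $g$ divides $d_k\binom Nk$. If a prime $p>\sqrt N$ divides $g$, then $v_p(g)=1$ and one of the following holds:
\begin{enumerate}
\item $e(p)=-1$;
\item $e(p)=0$ and $p\mid K_U(X,Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
The series $1/((1-z^2)f)=\sum w_jz^j$ has integer coefficients. Let
\[
\tilde f=f\sum_{j\ge1}\frac{w_{j-1}}jz^j=\sum_{j\ge0}L_jz^j .
\]
Then $d_kL_k\in\mathbb{Z}$ and $(1-z^2)\tilde f'=(t-Nz)\tilde f+1$. So $L_0=0$, $L_1=1$, and $(L_j)$ satisfies (\ref{eq:rec}) for $j\ge1$. By induction $(j+1)(K_jL_{j+1}-K_{j+1}L_j)=\binom Nj$. For $j=k$ this reads
\begin{equation}\label{eq:cas}
(k+1)\,gL_k=-\binom Nk,
\end{equation}
which proves the first claim.

Let $p>\sqrt N$, and let $x_0,y_0,k_0$ be the least nonnegative residues of $x,y,k$. Put $f_0=(1-z)^{x_0}(1+z)^{y_0}$. Modulo $p$, and in degrees below $p^2$,
\[
f\equiv f_0\,(1-z^p)^X(1+z^p)^Y,\qquad p\tilde f\equiv f\sum_{1\le i<p}\frac{w_{ip-1}}iz^{ip}.
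\]
In particular $v_p(L_k)\ge-1$. We claim that
\begin{equation}\label{eq:integral}
v_p(L_k)\ge0\quad\text{if }x_0+y_0<k_0\text{ or }x_0+y_0\ge p .
\end{equation}
In the first case $p\tilde f$ is congruent to $f_0$ times a series in $z^p$, and such a product has no term $z^k$. In the second case
\[
\sum w_jz^j\equiv\frac{(1-z)^{p-1-x_0}(1+z)^{p-1-y_0}}{(1-z^p)^{X+1}(1+z^p)^{Y+1}} .
\]
The numerator has degree at most $p-2$, so $p\mid w_{ip-1}$ for all $i$. This proves (\ref{eq:integral}).

Now $v_p\binom Nk\le1$, with equality exactly when the residue of $x_0+y_0$ is less than $k_0$. In that case (\ref{eq:integral}) applies. So (\ref{eq:cas}) always gives $v_p(g)\le1$. If $e(p)=1$ then $x_0+y_0\ge p+k_0$. Hence $p\nmid\binom Nk$, and (\ref{eq:cas}) and (\ref{eq:integral}) give $p\nmid g$.

Finally suppose that $e(p)=0$ and $p\mid g$. In $\mathbb{F}_p[z]$ we have $f=f_-+f_+$, where $f_-$ contains the terms of degree less than $k$ and $f_+$ those of degree greater than $k+1$. The coefficients of each part satisfy (\ref{eq:rec}). So $f_\pm$ solve (\ref{eq:ode}), as does $f_0$, and $f_\pm/f_0\in\mathbb{F}_p(z^p)$. The poles of these quotients have order less than $p$, so there are none. Thus $f_\pm=f_0\,h_\pm(z^p)$ with polynomials $h_\pm$, and
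\[
h_-+h_+=(1-z)^X(1+z)^Y .
\]
All the terms of $h_+$ have degree greater than $U$. Since $x_0+y_0\ge k_0$, we have $\deg h_-<U$. Therefore $p\mid K_U(X,Y)$.
\end{proof}

A prime power dividing $d_k$ or $\binom Nk$ is at most $N$. So Chebyshev's estimate gives
\begin{equation}\label{eq:small}
\sum_{p\le P}v_p(g)\log p=O(P)\qquad\text{for }P\ge N^{1/20}.
\end{equation}

\section{Proof of Theorem \ref{thm:main}: The case of $R$ comparable to $N$}\label{sec:bulk}

\subsection{Reduction to an integral}

Put $\psi(s)=1$ if $e(s)=-1$, or if $e(s)=0$ and $K_U(X,Y)=0$. Otherwise put $\psi(s)=0$. This definition makes sense for real $k,x,y$.

\begin{prop}\label{prop:int}
For all real $0<k\le x<y$,
\[
\int_0^\infty\psi(s)\,ds\le E+\frac{t^2}{4N}-\frac R{1000}.
\]
\end{prop}

We first explain how this is used. Fix $\varepsilon>0$. If $p>\varepsilon N$ and $N$ is large, then $|K_U(X,Y)|\le2^{1/\varepsilon}<p$. So $v_p(g)\le\psi(p)$ by Proposition \ref{prop:primes}. The function $\psi$ vanishes for $s>N$ and has $O(1/\varepsilon)$ jumps on $[\varepsilon N,N]$. By the prime number theorem and (\ref{eq:small}),
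\[
\log|g|\le\int_0^\infty\psi+O(\varepsilon N)+o(N).
\]
Comparing this with Propositions \ref{prop:size} and \ref{prop:int}, we obtain, effectively and uniformly over the zeros,
\begin{equation}\label{eq:oN}
R=o(N).
\end{equation}

We shall compare $\psi$ with the following two functions, which take only the values $0$ and $1$:
\[
c(s)=\lfloor N/s\rfloor-U-V=\{k/s\}+\{k'/s\}-\{N/s\},\qquad\psi_0(s)=c(2s).
\]
Lemma \ref{lem:frac} gives $\int_0^\infty\psi_0=E$. On the line $x=y$ one has $\psi=\psi_0$.

\begin{lem}\label{lem:cells}
Suppose that $U\le1$ or $Y-X\le2$. Then $K_U(X,Y)=0$ if and only if $X=Y$ and $U$ is odd. If $Y-X\le1$, then $K_U(X,Y)$ is $0$ or $\pm\binom X{\lfloor U/2\rfloor}$.
\end{lem}

\begin{proof}
We have $K_0(X,Y)=1$ and $K_1(X,Y)=Y-X$. For the rest, expand $(1-z^2)^X(1+z)^{Y-X}$. The only possible cancellation is in $\binom Xj-\binom X{j-1}$, where $U=2j$. This is not zero because $U\le X$.
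\end{proof}

\begin{lem}\label{lem:compare}
Let $s$ be such that $Y-X\le2$.
\begin{enumerate}
\item[(a)] If $X+Y$ is even, then $\psi\le\psi_0$.
\item[(b)] If $X+Y=2i-1$ and $2is\le N$, then $\psi=0$. Moreover $\psi_0=0$ only if $U,V$ are even and $U+V=2i$.
\item[(c)] If $X+Y=2i-1$ and $2is>N$, then $\psi>\psi_0$ only if $U,V$ are even and $U+V=2i-2$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\psi_0=\lfloor N/2s\rfloor-\lfloor U/2\rfloor-\lfloor V/2\rfloor$, and both $X+Y$ and $U+V$ lie in $(N/s-2,N/s]$.

In (a) let $X+Y=2i$, so that $\lfloor N/2s\rfloor=i$. If $\psi=1$, then by Lemma \ref{lem:cells} either $U+V=2i-1$, or $U+V=2i$ with $U$ odd. In both cases $\psi_0=1$.

In (b) and (c), Lemma \ref{lem:cells} shows that $\psi=1$ only if $U+V=2i-2$. In (b) we have $U+V\in\{2i-1,2i\}$ and $\lfloor N/2s\rfloor=i$. In (c) we have $\lfloor N/2s\rfloor=i-1$. The claims follow.
\end{proof}

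\subsection{Proof of Proposition \ref{prop:int} for $t<k$}

For $s>t/2$ we have $Y-X\le2$. In this range $X+Y$ is odd exactly when $(X,Y)=(i-1,i)$ for some $i$. This happens on the intervals $(B_i,A_i]$, where
\[
A_i=\min\Big(\frac yi,\frac x{i-1}\Big),\qquad B_i=\max\Big(\frac xi,\frac y{i+1}\Big),\qquad1\le i<N/t,
\]
and $A_1=y$. One checks that $B_i>t/2$ and
\[
\frac N{2i+1}\le B_i\le\frac N{2i}\le A_i .
\]

The first interval is $(x,y]$. On it $X=0$, so $\psi=0$ by (\ref{eq:e}). Since $k'<2x$, we have $\psi_0=1$ on $(x,N/2]$. Thus
\begin{equation}\label{eq:first}
\int_{B_1}^{A_1}(\psi-\psi_0)\le-\frac t2 .
\end{equation}

For $i\ge2$ we claim that
\begin{equation}\label{eq:match}
\int_{B_i}^{A_i}(\psi-\psi_0)\le\max\Big(0,\;A_i+B_i-\frac Ni\Big).
\end{equation}
Let $\gamma=N/2i-B_i$, so that $\gamma\le B_i/2i$. Let $\mathcal S_1$ be the part of $(B_i,N/2i]$ where $\psi_0=0$, and let $\mathcal S_2$ be the part of $(N/2i,A_i]$ where $\psi>\psi_0$. By Lemma \ref{lem:compare}(b) the integral is at most $|\mathcal S_1|+|\mathcal S_2|-\gamma$. This proves (\ref{eq:match}) if either set is empty.

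Otherwise take $s_1\in\mathcal S_1$ and $s_2\in\mathcal S_2$. By Lemma \ref{lem:compare}, $U$ and $V$ are even at both points, and their sum drops by $2$ from $s_1$ to $s_2$. So one of them drops by at least $2$, which forces $N/s_1-N/s_2>1$. Hence
\[
s_2-s_1>s_1s_2/N>B_i/2i\ge\gamma .
\]
It follows that $|\mathcal S_1|+|\mathcal S_2|\le A_i-B_i-\gamma$, and (\ref{eq:match}) is proved.

Let $j=\lfloor x/t\rfloor+1\ge2$, and note that $2x\ge jt$. For $i<j$ we have $B_i=x/i$, so the right hand side of (\ref{eq:match}) is zero. For $i=j$ it is at most
\[
\frac y{j+1}-\frac xj=\frac{jt-x}{j(j+1)} .
\]
For $i>j$ it is at most
\[
\frac x{i-1}+\frac y{i+1}-\frac Ni=\frac{N-it}{i(i^2-1)}\le\frac{2x-jt}{i(i^2-1)} .
\]
Since $\sum_{i>j}1/(i^3-i)=1/(2j(j+1))$, these bounds add up to at most $t/(2j+2)$.

On $(0,t/2]$ we only use $\psi\le1$, and the resulting term $t/2$ is cancelled by (\ref{eq:first}). Together with Lemma \ref{lem:compare}(a) this gives
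\[
\int_0^\infty\psi-E\le\frac t{2j+2}-\int_0^{t/2}\psi_0 .
\]
By Lemma \ref{lem:frac} and the inequalities $k\ge t$, $k'\ge2t$,
\[
\int_0^{t/2}\psi_0=\frac12\int_0^tc\ge\frac t4-\frac{t^2}{16}\Big(\frac1k+\frac1{k'}+\frac1N\Big)\ge\frac{5t}{32}-\frac{t^2}{16N}.
\]
Therefore
\[
\int_0^\infty\psi-E-\frac{t^2}{4N}\le t\Big(\frac1{2j+2}-\frac5{32}-\frac{3t}{16N}\Big).
\]
If $j\ge3$ the bracket is less than $-1/32$. If $j=2$ then $N<5t$, and the bracket is less than $\frac16-\frac5{32}-\frac3{80}<-\frac1{40}$. \qed

\subsection{Proof of Proposition \ref{prop:int} for $k\le t$}

By homogeneity we may take $k=1$. Then $t\ge1$, $2x\le N-1$ and $N\ge3$. For $s>1/2$ we have either $U=0$, or $U=1$ and $X\ne Y$. So by Lemma \ref{lem:cells}, $\psi$ is the indicator of $\{e=-1\}$ in this range. In particular $\psi\le c$ there, and Lemma \ref{lem:frac} gives
\begin{equation}\label{eq:upto1}
\int_0^1\psi\le\frac12+\int_{1/2}^1\{1/s\}\,ds+\frac1{8(N-1)}+\frac1{8N}\le\log2+\frac5{48}.
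\end{equation}

For $s>1$ put $\tau=1/s$. Then $\psi=1$ exactly when $\{x\tau\}+\{y\tau\}<\tau$. Since $x\ge1$ and $t\ge1$, this forces $1\le X<Y$.

Fix an integer $j$ with $2\le j<y$, and consider the range $Y=j$. There $\tau=\tau_0+h$, with $\tau_0=j/y<1$ and $0\le h<1/y$. Let $u=\{x\tau_0\}$. Then
\[
\{x\tau\}+\{y\tau\}-\tau=
\begin{cases}
u-\tau_0+(N-1)h & h<(1-u)/x,\\
u-1-\tau_0+(N-1)h & h\ge(1-u)/x.
\end{cases}
\]
As $2x\le N-1$, this is negative on a set of $h$ of measure at most
\[
\frac{\max(0,\tau_0-u)+\max(0,\tau_0-1+u)}{N-1}\le\frac{\tau_0}{N-1}.
\]
The weight $|ds/d\tau|$ is decreasing, so the corresponding set of $s$ has measure at most
\[
\frac1{\tau_0}-\frac{N-1}{N\tau_0}=\frac y{Nj}.
\]
It also lies in $(1,y/j]$, and $2y>N$. So with $\eta=\min(\frac12,y-j)$ its measure is at most
\[
\frac yN\cdot\frac{2\eta}j\le\frac yN\int_{j-\eta}^{j+\eta}\frac{dw}w .
\]
Summing over $j$ we get
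\begin{equation}\label{eq:beyond1}
\int_1^\infty\psi\le\frac yN\log\frac{2y}3 .
\end{equation}

Let $\delta=t/N$, so that $y=N(1+\delta)/2$. We combine (\ref{eq:upto1}) and (\ref{eq:beyond1}) with the inequalities $(1+\delta)\log(1+\delta)\le\delta+\delta^2/2$ and $2E\ge\log N+1-\frac1{2(N-1)}$. The result is
\begin{align*}
\int_0^\infty\psi-E-\frac{t^2}{4N}
&\le c_0+\frac\delta2\Big(1+\log\frac N3\Big)-\frac{(N-1)\delta^2}4+\frac1{4(N-1)}\\
&\le c_0+\frac{(1+\log(N/3))^2+1}{4(N-1)},
\end{align*}
where
\[
c_0=\log2+\frac5{48}-\frac12-\frac12\log3=-0.25199\ldots
\]
Finally $(1+\log(N/3))^2\le N-2$ for $N\ge3$, as one sees by differentiating. So the last bound is at most $c_0+\frac14<-\frac1{1000}$. \qed

\section{Proof of Theorem \ref{thm:main}: The case of $R=o(N)$}

\subsection{Locating the large primes}

Let $P\ge\max(R,\sqrt N)$ be a parameter. For a set $\A$ of integers (or for the integers of an interval) put
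\[
\lambda(\A)=\sum_{n\in\A}\ \sum_{p\mid n,\ p>P}\log p .
\]
We also put
\[
M=\frac{\lfloor N/2\rfloor!}{\lfloor k/2\rfloor!\,\lfloor k'/2\rfloor!},\qquad
\Delta=\frac{R^2\log N}{P\log(2+RP/N)}+\frac{RN\log N}{P^2}.
\]
The number $M$ is an integer, $\log M=E+O(\log N)$, and $v_p(M)=\psi_0(p)$ for $p>P$.

\begin{prop}\label{prop:large}
\begin{enumerate}
\item[(A)] If $k\le t$, then
\[
\sum_{p>P}v_p(g)\log p\le\lambda(\A)+O(\Delta).
\]
Here $\A$ is either empty, or is the set of multiples of $b$ in $(N-k,N]$, for some reduced fraction $0<a/b<1/2$ with $|a/b-x/N|\le2R/N$.
\item[(B)] If $t<k$, then
\[
\sum_{p>P}\big(v_p(g)-v_p(M)\big)\log p\le\lambda(\A)-\lambda\big((x,N/2]\big)+O(\Delta).
\]
Here $\A$ is either empty, or
\[
\A=\{n\in(x,N/2]:b\mid n\}\cup\{n\in(N/2,y]:n\equiv b/2\ (\mathrm{mod}\ b)\}
\]
for some reduced fraction $0<a/b<1/2$ with $|a/b-k/N|\le2R/N$. The second set is empty if $b$ is odd.
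\end{enumerate}
\end{prop}

\begin{proof}
(A) Let $p>P$ divide $g$. Then $U=0$, so $e(p)=-1$ by Proposition \ref{prop:primes}. This means that $(x-Xp)+(y-Yp)<k$. Since $x,t\ge k$, we get $1\le X<Y$. So the pair $(I,J)=(X,X+Y)$ satisfies
\[
|x-Ip|\le R,\qquad|N-Jp|\le R,\qquad0<I/J<1/2 .
\]
By Lemma \ref{lem:lattice}, after we discard primes whose logarithms sum to $O(\Delta)$, all the fractions $I/J$ equal one reduced fraction $a/b$. Then $b\mid J$, and $p$ divides $Jp\in\A$.

(B) Let $p>P$. Then $Y-X\le1$ and $X<p$. So $v_p(g)\le\psi(p)$ by Proposition \ref{prop:primes} and Lemma \ref{lem:cells}. If $X=Y$ then $\psi(p)\le\psi_0(p)$. Otherwise $(X,Y)=(i-1,i)$, and $n=ip$ is the only multiple of $p$ in $(x,y]$.

Call $p$ exceptional if $n\le N/2$ and $\psi_0(p)=0$, or if $n>N/2$ and $\psi(p)>\psi_0(p)$. By Lemma \ref{lem:compare}, the sum in (B) is at most
\[
\sum_{p\text{ exceptional}}\log p-\lambda\big((x,N/2]\big).
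\]
Let $p$ be exceptional, so that $U$ and $V$ are even. Put $J=2i$, and note that $|N-Jp|\le t$.
\begin{itemize}
\item If $n\le N/2$, then $U+V=2i$ and $(k-Up)+(k'-Vp)=N-Jp$. We take $I=U$, which is even.
\item If $n>N/2$, then $U+V=2i-2$ and $(Up+p-k)+(Vp+p-k')=Jp-N$. We take $I=U+1$, which is odd.
\end{itemize}
In both cases the two brackets are nonnegative, so $|k-Ip|\le t$. Hence $I\ne0$, as $k>t$. Also $I<i$, because $U\le i-1$ and $V\ge i$.

As before, we may assume by Lemma \ref{lem:lattice} that $I/J=a/b$ for all exceptional $p$. If $I$ is even then $b\mid i$. If $I$ is odd then $b$ is even and $i$ is an odd multiple of $b/2$. Since $p$ is odd, $n\in\A$ in both cases.
\end{proof}

\subsection{Completing the proof}

Suppose that $R\ge\sqrt N$. By (\ref{eq:oN}) the number $L=\log(N/R)$ is large. Take $P=R\sqrt L$. Writing $\log N=\log(R^2/N)+2L$, we see that $\Delta=O(P)$.

If $k\le t$, then (\ref{eq:small}), Proposition \ref{prop:large}(A) and Lemma \ref{lem:ap} give, since $b\ge3$,
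\[
\log|g|\le\tfrac13RL+O(R\sqrt L).
\]
This contradicts Proposition \ref{prop:size}, because $E\ge\frac12RL$.

Now let $t<k$. The logarithm of $\binom{\lfloor N/2\rfloor}{\lfloor t/2\rfloor}$ is at least $\frac12RL-O(R)$. The primes up to $P$ contribute $O(P)$ to it, and the others contribute $\lambda((x,N/2])$. Hence
\[
\lambda\big((x,N/2]\big)\ge\tfrac12RL-O(P).
\]
We apply Lemma \ref{lem:ap} to the multiples of $b$ in $(x,N/2]$ and, for even $b$, to the multiples of $b/2$ in $(N/2,y]$. The coefficient of $RL$ in the resulting bound is $\frac1{2b}$ for odd $b\ge3$, and $\frac3{2b}$ for even $b\ge4$. So $\lambda(\A)\le\frac38RL+O(P)$. By (\ref{eq:small}) and Proposition \ref{prop:large}(B),
\[
\log|g|\le E-\tfrac18RL+O(R\sqrt L).
\]
This again contradicts Proposition \ref{prop:size}. All the constants are effective, and Theorem \ref{thm:main} is proved. \qed

\section{Proof of Theorem \ref{thm:aa}}\label{sec:aa}

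We show that only $o(T)$ degrees $N\in(T,2T]$ have a nonstandard zero. By the proof of Theorem \ref{thm:main} we have $R<\sqrt N$. Take $P=\sqrt T\log T$, so that $\Delta=O(R)$.

By Lemma \ref{lem:typical} we may discard $o(T)$ degrees and assume the following. Let $\mathcal I$ be an interval of length $h\in[T^{1/11},T^{2/3}]$ with one endpoint at $N$ or $N/2$, and let $\mathcal C$ be a residue class modulo $q\le30$. Then
\begin{equation}\label{eq:typical}
\lambda(\mathcal I\cap\mathcal C)=\Big(\frac1{2q}+o(1)\Big)h\log T .
\end{equation}

\subsection{The case $k\le t$}

Suppose first that $k\le T^{1/6}$. For fixed $k$ and $t$, the recurrence (\ref{eq:rec}) expresses $K_k$ as a polynomial in $N$ of degree at most $k$. Its value at $N=t$ is $\binom tk\ne0$, so it has at most $k$ roots. As $t\le2\sqrt{kN}$, the number of degrees which arise is
\[
O\Big(\sum_{k\le T^{1/6}}k\sqrt{kT}\Big)=O(T^{11/12}).
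\]

Now let $k>T^{1/6}$. The fraction in Proposition \ref{prop:large}(A) satisfies
\[
\frac1{2b}\le\frac12-\frac ab\le\frac t{2N}+\frac{2k}N=O(N^{-1/4}).
\]
So $\lambda(\A)\le(k/b+1)\log N=O(k)$. For the primes up to $P$ we use $g\mid d_k\binom Nk$. Altogether,
\[
\log|g|\le\log\binom Nk-\lambda\big((N-k,N]\big)+O(k).
\]
By Proposition \ref{prop:size} and (\ref{eq:typical}) this implies $\log\binom Nk\ge(1-o(1))k\log T$. That is false for $k>T^{1/6}$.

\subsection{The curves with fixed $t$}

From now on $t<k$. Write $k=2m+\epsilon$ with $\epsilon\in\{0,1\}$, and let $d=\lfloor(t-\epsilon)/2\rfloor$. Let $w^{\underline i}=w(w-1)\cdots(w-i+1)$. Expanding $(1-z^2)^x(1+z)^t$ we find, for integers $x\ge0$ and $0\le m\le x+d$,
\[
K_{2m+\epsilon}(x,x+t)=\frac{(-1)^m\,x!}{m!\,(x-m+d)!}\,F(m,x),
\]
where
\[
F(m,x)=\sum_{i=0}^d(-1)^i\binom t{2i+\epsilon}m^{\underline i}\,(x-m+d)^{\underline{d-i}} .
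\]

For $t\le2$ there are no zeros with $k\le x$, as in Lemma \ref{lem:cells}. For $t=3$ the equation $F=0$ reads $x=4m-1$ if $\epsilon=0$, and $3x=4m-3$ if $\epsilon=1$. The first gives the standard zeros, and the second contradicts $k\le x$.

\begin{lem}\label{lem:lines}
If $t\ge4$, no line contained in the curve $F=0$ passes through an integer point with $m\ge1$ and $x\ge2m$.
\end{lem}

\begin{proof}
The polynomial $F$ has degree $d$, and its coefficient of $x^d$ is not zero. So such a line has the form $x=\mu m-\nu$. Since $F(0,x)=\binom t\epsilon(x+1)\cdots(x+d)$, we have $\nu\in\{1,\dots,d\}$. Hence $\mu$ is rational and $\mu>2$.

Write $1/\mu=\sin^2\theta$ with $0<\theta<\pi/4$. The coefficient of $m^d$ in $F(m,\mu m-\nu)$ vanishes, so
\[
\sum_i(-1)^i\binom t{2i+\epsilon}\tan^{2i}\theta=0 .
\]
That is, $\cos t\theta=0$ if $\epsilon=0$, and $\sin t\theta=0$ if $\epsilon=1$. Thus $2\cos2\theta=2-4/\mu$ is an algebraic integer. It is rational and lies in $(0,2)$, so $\mu=4$ and $\theta=\pi/6$. Consequently $t\equiv3\pmod6$ if $\epsilon=0$, and $6\mid t$ if $\epsilon=1$.

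Take the integer point of the line with $0\le x\le3$. It gives a zero $(k_1,x)$ of degree $N_1=2x+t$, with $k_1=(x+\nu)/2+\epsilon$. We have
\[
w:=N_1-2k_1=x+t-\nu-2\epsilon\ge x+t/2-1>0 .
\]
By (\ref{eq:classical}), $K_x(k_1,N_1-k_1)=0$. For $x=0,1,2,3$ this coefficient equals, respectively,
\[
1,\qquad w,\qquad\tfrac12(w^2-N_1),\qquad\tfrac16w(w^2-3N_1+2).
\]
So either $x=2$ and $w^2=t+4$, or $x=3$ and $w^2=3t+16$. For $t=6$ and $t=9$ these numbers are not squares. For $t\ge12$ they are smaller than $(x+t/2-1)^2$.
\end{proof}

\subsection{The case $4\le t<k$}

Suppose first that $t\le T^{1/10}$. By Lemma \ref{lem:lines} our zero lies on a nonlinear component of $F=0$. By B\'ezout's theorem, the part of these components in $[0,2T]^2$ consists of $O(t^2)$ points and strictly convex arcs. By Jarn\'ik's theorem \cite{Ja}, a strictly convex arc in this square has $O(T^{2/3})$ integer points. Summing over $t$, we see that only $O(T^{29/30})$ degrees arise.

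For larger $t$ we need one more divisibility property.

\begin{lem}\label{lem:centre}
The integer $g$ divides $2M\prod_{N/2<n\le y}n$.
\end{lem}

\begin{proof}
Let $\kappa_j=K_k(j,N-j)$, so that $\kappa_x=0$. Comparing the coefficients of $z^k$ in
\[
(1-z)f'+xf=y(1-z)^{x+1}(1+z)^{y-1},
\]
we get $(k+1)g=y\kappa_{x+1}$. By (\ref{eq:classical}) and (\ref{eq:rec}),
\[
(N-j)\kappa_{j+1}=(N-2k)\kappa_j-j\kappa_{j-1}.
\]
It follows by induction that $g$ divides $\kappa_j\prod_{N-j<n\le y}n$ for all $j>x$. If $N$ is odd or $k$ is even, take $j=\lceil N/2\rceil$, for which $\kappa_j=\pm M$. Otherwise take $j=N/2+1$, for which $\frac N2\kappa_j=\pm2M$.
\end{proof}

Let $t>T^{1/10}$. We use (\ref{eq:small}) for $p\le t$ and Lemma \ref{lem:centre} for $t<p\le P$. This gives
\[
\sum_{p\le P}\big(v_p(g)-v_p(M)\big)\log p\le\log\binom y{\lceil t/2\rceil}-\lambda\big((N/2,y]\big)+O(t).
\]
We add the inequality of Proposition \ref{prop:large}(B) and apply (\ref{eq:typical}):
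\[
\log|g|-\log M\le\tfrac t2\log(T/t)-\tfrac t2\log T+\lambda(\A)+o(t\log T).
\]
By Proposition \ref{prop:size} the left hand side is at least $-O(\log N)$. Hence
\begin{equation}\label{eq:need}
\lambda(\A)\ge\tfrac t2\log t-o(t\log T)\ge\big(\tfrac1{20}-o(1)\big)t\log T .
\end{equation}

In particular $\A$ is not empty. Since $\lambda(\A)\le(t/b+2)\log N$, we must have $b\le30$. Then (\ref{eq:typical}) shows that $\lambda(\A)/(t\log T)$ equals $\frac1{4b}+o(1)$ for odd $b$, and $\frac1{2b}+o(1)$ for even $b$. As $b\ge3$, it is at most $\frac18+o(1)$. So (\ref{eq:need}) gives $t\le T^{1/4+o(1)}$.

It remains to count. There are $O(1)$ choices of $\epsilon$ and $a/b$. The integer $bk-aN$ has absolute value at most $2bt\le60t$. Once $t$, $\epsilon$, $a/b$ and $bk-aN$ are fixed, the point $(m,x)$ lies on a fixed line. By Lemma \ref{lem:lines} this line meets the curve $F=0$ in at most $t$ points. So at most $T^{3/4+o(1)}$ degrees arise, and Theorem \ref{thm:aa} is proved. \qed

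\section{Proof of Theorem \ref{thm:count}}

We first show that for $k\ne N/2$ there are at most $3\log_2N$ zeros $(k,x)$ of degree $N$. Writing $1-z=(1+z)-2z$, we get
\[
Q(x):=K_k(x,N-x)=\sum_{j=0}^k(-2)^j\binom{N-j}{k-j}\binom xj .
\]
Since $2^j/j!$ is a dyadic integer, $Q\in\mathbb{Z}_2[x]$. If $x_1,\dots,x_r$ are distinct integer roots, then $\prod(x-x_i)$ divides $Q$ in $\mathbb{Z}_2[x]$.

If these roots are all even, it follows that $2^r$ divides $Q(0)=\binom Nk$. So $r\le\log_2N$. If they are all odd, then $2^r$ divides $Q(1)=\binom Nk\frac{N-2k}N\ne0$. So $r\le2\log_2N$.

By Theorem \ref{thm:main} and symmetry, it suffices to count the nonstandard zeros for $O(\sqrt N)$ values of $k\ne N/2$. The theorem follows. \qed

\section{The equivalence of the harmonic and arithmetic problems}\label{sec:equiv}

We recall this standard fact for completeness. Identify $\mathbb{R}^4$ with $\mathbb{C}^2$, so that $Z=\{|z_1|=|z_2|\}$. Allowing complex valued polynomials does not change the dimensions. For $x+y=N$ define $h_{k,x}$ by
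\[
(z_1-\bar z_2w)^x(z_2+\bar z_1w)^y=\sum_{k=0}^Nh_{k,x}(z_1,z_2)\,w^k .
\]
The left hand side is annihilated by $\partial_1\bar\partial_1+\partial_2\bar\partial_2$. So the $h_{k,x}$ are nonzero harmonic polynomials of degree $N$.

Under $(z_1,z_2)\mapsto(\zeta_1z_1,\zeta_2z_2)$ with $|\zeta_1|=|\zeta_2|=1$, the polynomial $h_{k,x}$ is multiplied by $\zeta_1^{x-k}\zeta_2^{y-k}$. These $(N+1)^2$ characters are distinct. The space of harmonic polynomials of degree $N$ has dimension $(N+1)^2$, so the $h_{k,x}$ form a basis of it.

The cone $Z$ is invariant under these rotations. Therefore $\HH_N(Z)$ is spanned by the $h_{k,x}$ which vanish on $Z$. By homogeneity and invariance, these are the ones for which $h_{k,x}(1,1)=K_k(x,y)=0$.

\section{Auxiliary Lemmas}

\begin{lem}\label{lem:frac}
We have $\int_0^\infty c(s)\,ds=2E$. For $a>0$ and $0\le\sigma'<\sigma$,
\[
\Big|\int_{\sigma'}^\sigma\big(\{a/s\}-\tfrac12\big)\,ds\Big|\le\frac{\sigma^2}{8a}.
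\]
\end{lem}

\begin{proof}
As $\varepsilon\to0$,
\[
\int_\varepsilon^\infty\lfloor a/s\rfloor\,ds=\sum_{j\le a/\varepsilon}(a/j-\varepsilon)=a\log(a/\varepsilon)+Ca+o(1)
\]
with an absolute constant $C$. This gives the first claim. For the second, substitute $w=a/s$ and apply the second mean value theorem to the weight $a/w^2$. The integral of $\{w\}-\frac12$ over any interval has absolute value at most $\frac18$.
\end{proof}

\begin{lem}\label{lem:lattice}
Let $0\le m\le N$ and $1\le R\le\min(P,N)$. There is a rational number $r$ with $|r-m/N|\le2R/N$ and the following property. Consider the primes $p>P$ for which there exist integers $0<I<J$ with
\[
|m-Ip|\le R,\qquad|N-Jp|\le R,\qquad I/J\ne r .
\]
The sum of their logarithms is $O(\Delta)$.
\end{lem}

\begin{proof}
The first two conditions imply $p\le2N$, $J\le2N/P$ and $|I/J-m/N|\le2R/N$. Let $r=a/b$ be a fraction of least denominator with $|r-m/N|\le2R/N$. Consider the triangle
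\[
0\le J\le Q,\qquad|I-Jm/N|\le2RJ/N,
\]
whose area is $2RQ^2/N$. If it contains a lattice point with $J\ge1$ and $I/J\ne r$, then it also contains $(a,b)$ and the origin. So its lattice points are not collinear, and by Pick's theorem there are $O(RQ^2/N)$ of them.

Each pair $(I,J)$ confines $p$ to an interval of length $2R/J\ge RP/N$. By the Brun--Titchmarsh inequality \cite{MV}, an interval of length $h$ contains $O(1+h/\log(2+h))$ primes. Hence the pairs with $Q/2<J\le Q$ contribute
\[
O\left(\frac{RQ^2}N\Big(1+\frac R{Q\log(2+RP/N)}\Big)\log N\right).
\]
Now sum over the powers of two $Q\le4N/P$.
\end{proof}

\begin{lem}\label{lem:ap}
Let $P\ge\max(R,\sqrt N)$ and let $\A$ be the set of multiples of a positive integer $q$ in a half-open interval of length $h\in[1,R]$ contained in $(0,N]$. Then
\[
\lambda(\A)\le\frac hq\Big(1+\log\frac Nh\Big)+O(\log N).
\]
\end{lem}

\begin{proof}
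If $q>R$, then $\A$ has at most one element. Otherwise no prime $p>P$ divides $q$. The quotients $n/q$, $n\in\A$, are $h'$ consecutive integers not exceeding $N/q$, where $h'\le\lceil h/q\rceil\le P$. Their product divided by $h'!$ is a binomial coefficient, whose logarithm is at least $\lambda(\A)$. It remains to use $\log\binom n{h'}\le h'(1+\log(n/h'))$.
\end{proof}

\begin{lem}\label{lem:typical}
Let $P=\sqrt T\log T$. For all but $o(T)$ integers $N\in(T,2T]$, the estimate (\ref{eq:typical}) holds uniformly in $\mathcal I$ and $\mathcal C$.
\end{lem}

\begin{proof}
Fix $q\le30$ and write $\lambda(n)=\lambda(\{n\})$. For $n\asymp T$, Mertens' theorem gives
\[
\lambda(n)-\tfrac12\log T=-\sum_{30<p\le\sqrt T}\Big(\mathbf 1_{p\mid n}-\frac1p\Big)\log p-\rho(n)+O(1).
\]
Here $\rho(n)\ge0$ is the contribution to $\log n$ of the primes in $(\sqrt T,P]$ and of the higher prime powers. Its mean value is $O(\log\log T)$.

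Let $H=\lfloor T^{1/20}\rfloor$ and $\xi_p(n)=\sum_{0\le j<H}(\mathbf 1_{p\mid n+jq}-1/p)$. This function has period $p$ and mean zero. Moreover $|\xi_p|\le1$ and $\sum_{n\bmod p}|\xi_p(n)|\le2H$. Hence $\sum_{n\le3T}\xi_p^2=O(TH/p)$.

For $p\ne p'$ the sum of $\xi_p\xi_{p'}$ over a full period vanishes, and the sum of its absolute value is at most $4H^2$. Therefore
\[
\sum_{n\le3T}\Big(\sum_{30<p\le\sqrt T}\xi_p(n)\log p\Big)^2=O(TH\log^2T+TH^2).
\]
It follows that
\[
G(n)=\frac1H\sum_{0\le j<H}\lambda(n+jq)-\frac12\log T
\]
has mean absolute value $O(\log\log T)$ on $[T/4,3T]$.

We apply the weak type Hardy--Littlewood maximal inequality in each class modulo $q$. For all but $o(T)$ integers $n$, every average of $|G|$ over a progression of difference $q$ in this range, with one end at $n$, is at most $\sqrt{\log T}$. For a progression with $\gg T^{1/11}$ terms, the averages of $G$ and of $\lambda-\frac12\log T$ differ by $o(1)$. Finally, we discard the $o(T)$ values of $N$ for which $N$ or $N/2$ is within $30$ of an exceptional $n$.
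\end{proof}

\end{document}
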